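\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sg}{\mathcal{S}_g}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\HE}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\title{Decorated discrete uniformization\\ and areas of Voronoi cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

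\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bobenko and Lutz on prescribing the
cone-angles of a hyperideally decorated piecewise euclidean surface within its
discrete conformal class. Each cone-angle is the area of a weighted Voronoi
cell in the convex core of the associated hyperbolic surface. So the task is to
divide a fixed surface into cells of given areas. This is achieved by
maximizing the integral of a minimum of affine functions. We show that the
resulting functional is the discrete Hilbert--Einstein functional, up to an
explicit constant. The proof needs no information on how the Delaunay
tessellation changes with the scale factors.
\end{abstract}

\section{Introduction}

Two of the main discretizations of conformal geometry are the inversive
distance circle packings of \textsc{P.~Bowers} and \textsc{K.~Stephenson}
\cite{BSt} and the vertex scalings of \textsc{F.~Luo} \cite{Luo}.
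\textsc{A.~Bobenko}, \textsc{U.~Pinkall}, and \textsc{B.~Springborn} found that
vertex scaling preserves a hyperbolic metric with cusps \cite{BPS}. Building on
this, \textsc{X.~Gu} \emph{et al.} proved a uniformization theorem for
piecewise euclidean surfaces (PE-surfaces) \cite{GLSW}.

\textsc{A.~Bobenko} and \textsc{C.~Lutz} treat both discretizations at once
\cite{BL}. They decorate each vertex $i$ of a PE-surface with a circle of
radius $r_i\geq0$. If the circles are disjoint, the decoration is called
hyperideal. The weighted Delaunay tessellation then determines a complete
hyperbolic surface $\Sigma_g$, the \emph{fundamental discrete conformal
invariant}. It has a cusp for each $r_i=0$ and a flare for each $r_i>0$. Two
decorated metrics are \emph{discrete conformally equivalent} if their
invariants agree (Sec.~\ref{sec:lifts}). The purpose of this article is to give
a simpler proof of the main result of \cite{BL}.

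\begin{theorem}[{\cite[Thm.~1.1]{BL}}]\label{thm:main}
Consider a marked surface $(\Sg,V)$ of genus $g\geq0$ with a hyperideally
decorated PE-metric $(\dist,r)$ whose invariant is $\Sigma_g$. Let
$\Theta\in\RR_{>0}^V$.
\begin{enumerate}
\item \emph{(existence)} The discrete conformal class of $(\dist,r)$ contains a
decorated PE-metric with cone-angles $\Theta$ if and only if
\begin{equation}\label{eq:GB}
  \sum_{i\in V}\Theta_i\;=\;2\pi\,(2g-2+|V|).
\end{equation}
\item \emph{(uniqueness)} Any two such decorated metrics differ by a scaling.
\item \emph{(variational principle)} The discrete Hilbert--Einstein functional
$\HE_{\Sigma_g,\Theta}$ is concave on $\RR^V$. Let $h^0$ be the heights of
$(\dist,r)$. The logarithmic scale factors $u$ lead to the cone-angles $\Theta$
if and only if $h^0-u$ is a maximum point of $\HE_{\Sigma_g,\Theta}$.
\end{enumerate}
\end{theorem}

Constant $\Theta$ gives the discrete uniformization theorem for decorated
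PE-surfaces, and $r=0$ gives the existence and uniqueness theorem of
\cite{GLSW}.

Our starting point is that the right-hand side of Eq.~\eqref{eq:GB} is the area
of the convex core $C$ of $\Sigma_g$. To each end $i$ belongs a function
$\varphi_i$ on the interior of $C$. For a flare it is $\log\sinh$ of the
distance to the boundary geodesic, and for a cusp it is the signed distance to
a horocycle. The metrics of the conformal class are parametrized by their
heights $h\in\RR^V$ (Prop.~\ref{prop:param}), and their cone-angles are
\[
  \theta_i(h)\;=\;\area\{x\in C:\ \varphi_i(x)-h_i\leq\varphi_j(x)-h_j
  \text{ for all }j\}
\]
(Prop.~\ref{prop:area}). Hence $\Theta-\theta(h)$ is the gradient of
\begin{equation}\label{eq:K}
  \KK_\Theta(h)\;:=\;\int_C\min_{i\in V}\,(\varphi_i-h_i)\,\dd A
  \;+\;\sum_{i\in V}\Theta_ih_i .
\end{equation}
This functional is concave because its integrand is. Replacing the minimum by
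one of its terms shows that it has a maximum (Sec.~\ref{sec:variational}).
Finally, we compute that $\HE_{\Sigma_g,\Theta}=\KK_\Theta+\area(C)$
(Sec.~\ref{sec:formula}).

The proofs in \cite{GLSW,Spr,BL} follow the Delaunay tessellation as the scale
factors vary. They decompose the space of scale factors into cells, use the
theorem that there are only finitely many cells, differentiate the angles,
match the derivatives across the walls, and analyse degenerating triangles.
None of these steps occurs here, and we never flip an edge. The case of
positive radii is also treated by \textsc{X.~Zhu} \cite{Zhu}. The related
realization theorem for hyperideal polyhedra was obtained by
\textsc{F.~Fillastre} with the method of continuity \cite{Fil}.

We use no result from these works. The statement of Thm.~\ref{thm:main}
presupposes that a hyperideally decorated metric has a unique weighted Delaunay
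tessellation. Beyond this, existence and uniqueness require only the standard
description of the ends of a hyperbolic surface, the Gau{\ss}--Bonnet formula,
and dominated convergence. Schl\"afli's formula enters once, to compare the two
functionals.

Several ingredients are known. Voronoi decompositions of hyperbolic surfaces
with ends and their duals in Minkowski space are due to \textsc{B.~Bowditch},
\textsc{D.~Epstein}, and \textsc{R.~Penner} \cite{BE,EP}, with extensions by
\textsc{A.~Ushijima} \cite{Ush} and \textsc{C.~Lutz} \cite{Lutz}. We prove the
part we need. Functionals of the form \eqref{eq:K} are the Kantorovich duals of
semi-discrete transport problems \cite{AHA,GLSY,NG}. \textsc{V.~Oliker} used
this duality to solve Alexandrov's curvature problem for convex bodies
\cite{Oli}. \textsc{J.~Bertrand} did so for convex sets in Minkowski space that
are invariant under a cocompact group \cite{Ber}. Our argument is a polyhedral
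counterpart of his, for groups with cusps and flares and for vertices on or
outside the light cone. In discrete conformal geometry the closest work is by
\textsc{A.~Lin} and \textsc{C.~Liu} \cite[Prop.~6.3]{LL}. They write the
cone-angle at a cusp as an integral along the envelope bounding its Voronoi
cell and deduce a comparison principle. For cusps this anticipates our
Prop.~\ref{prop:area} and our uniqueness argument. They take existence from
\cite{GLSW}. To our knowledge, the proof of existence by transport and the
integral formula for $\HE_{\Sigma_g,\Theta}$ are new.

Two topics are left aside. We do not reprove that $\HE_{\Sigma_g,\Theta}$ is
twice differentiable. This is shown in \cite{BL}, but it is not part of
Thm.~\ref{thm:main} and we do not need it. Nor do we consider hyperbolic or
spherical background geometry.

\section{Decorated PE-surfaces and discrete conformal equivalence}

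\subsection{Decorations and weighted Delaunay tessellations}

A \emph{marked surface} $(\Sg,V)$ is a closed connected oriented surface with a
finite non-empty subset $V$. A \emph{PE-metric} on it is obtained by gluing
euclidean polygons with vertices in $V$. Metrics are considered up to isotopy
fixing $V$. The \emph{cone-angle} $\theta_i$ is the total angle at $i\in V$. A
\emph{decoration} assigns to each $i$ the \emph{vertex-circle} of radius
$r_i\geq0$ about it. It is \emph{hyperideal} if the disks bounded by these
circles are embedded and disjoint. That is, $r_i+r_j<L$ for every geodesic arc
of length $L>0$ from $i$ to $j$, where $i=j$ is allowed.

Let $\tri$ be a tessellation by convex polygons with vertex set $V$. Lay a face
$\Delta$ out in the plane. A \emph{face-circle} of $\Delta$ is a circle
orthogonal to the vertex-circles at all corners of $\Delta$. If it has center
$c$ and radius $R$, this says that the \emph{power}
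\[
  q_\Delta(y)\;:=\;|y-c|^2-R^2
\]
equals $r_i^2$ at each corner $i$. One calls $\tri$ the \emph{weighted Delaunay
tessellation} if every face has a face-circle whose open disk is \emph{proper}.
This means that the disk immerses isometrically into the surface, extending its
intersection with the face, and meets all other vertex-circles less than
orthogonally or not at all. So $q_\Delta(l)>r_l^2$ for the developed center $l$
of any other vertex-circle which it meets.

For an edge of $\Delta$ let $d$ be the signed distance from its line to $c$,
positive on the side of $\Delta$. The next lemma is a version of Delaunay's
local criterion. The use of a concave function in its proof follows
\textsc{A.~Bobenko} and \textsc{I.~Izmestiev} \cite{BI}.

\begin{lemma}[local characterization]\label{lem:local}
The decoration $r$ is hyperideal and $\tri$ is its weighted Delaunay
tessellation if and only if
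\begin{enumerate}[label=(D\arabic*)]
\item every face has a face-circle,
\item every edge $ij$ has length $\ell_{ij}>r_i+r_j$, and
\item $d+d'>0$ for the two faces $\Delta,\Delta'$ at every edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Lay out two adjacent faces side by side. Then $q_\Delta-q_{\Delta'}$ is affine
and vanishes on the common edge. On the side of $\Delta'$ it equals $2(d+d')$
times the distance to the line of this edge. So $d+d'\leq0$ would give
$q_\Delta(l)\leq r_l^2$ at the remaining corners $l$ of $\Delta'$. Hence (D3)
is necessary, as are (D1) and (D2).

Now assume (D1)--(D3). The $q_\Delta$ combine to a continuous function $q$ on
the surface. Along a unit speed geodesic $\gamma$ with no vertex in its
interior, $q(\gamma(t))-t^2$ is piecewise affine and concave, with a kink at
each crossing of an edge. If $\gamma$ has length $L$ and joins $i$ to $j$, it
follows for $0\leq\sigma\leq1$ that
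\begin{equation}\label{eq:chord}
\begin{aligned}
  q(\gamma(\sigma L))
  &\;\geq\;(1-\sigma)r_i^2+\sigma r_j^2-\sigma(1-\sigma)L^2\\
  &\;=\;\big((1-\sigma)r_i-\sigma r_j\big)^2
     -\sigma(1-\sigma)\big(L^2-(r_i+r_j)^2\big),
\end{aligned}
\end{equation}
with equality if $\gamma$ is an edge. The right-hand side is negative somewhere
if and only if $L>r_i+r_j$. Thus every edge contains a point with $q<0$. Any
other $\gamma$ starts between two edges of a face and crosses the segment
joining two such points. On this segment $q<0$ by convexity of $q_\Delta$. So
$L>r_i+r_j$, and $r$ is hyperideal.

Let $D$ be the open face-disk of $\Delta$ and $y_0\in D$ an interior point of
$\Delta$. Develop the geodesics starting at $y_0$ into the plane. By concavity
$q\leq q_\Delta$ along them, strictly once an edge is crossed. Since $q\geq0$
on $V$, they hit no vertex inside $D$. So they define an isometric immersion of
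$D$. Suppose it meets a vertex-circle whose developed center $l$ satisfies
$q_\Delta(l)\leq r_l^2$. The part of the segment $[y_0,l]$ outside $D$ is not
longer than a tangent from $l$ to $D$, so it lies in the disk of radius $r_l$
about $l$. Hence the segment is a geodesic of the surface, and
$r_l^2=q(l)\leq q_\Delta(l)\leq r_l^2$. Therefore it crosses no edge, and $l$
is a corner of $\Delta$.
\end{proof}

\subsection{Lifts to Minkowski space and the fundamental invariant}
\label{sec:lifts}

Let $\RR^{2,1}$ carry the product $\ip{x}{y}=x_1y_1+x_2y_2-x_3y_3$ and let
$\HH=\{\ip{x}{x}=-1,\,x_3>0\}$ be the hyperbolic plane. For $x\in\HH$ and $R>0$
the plane $\{y:-\ip{x}{y}=R\}$ is euclidean. On it
\begin{equation}\label{eq:power}
  \ip{y}{y}\;=\;|y-c|^2-R^2,\qquad\text{where }c=Rx .
\end{equation}
Consider a face $\Delta$ of a weighted Delaunay tessellation. As in \cite{BL},
a \emph{lift} of $\Delta$ is a congruent copy in such a plane whose face-circle
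is the intersection with the light cone. Then $q_\Delta(y)=\ip{y}{y}$, and the
lifted vertices satisfy
\begin{equation}\label{eq:gram}
  \ip{p_i}{p_i}=r_i^2,\qquad -2\ip{p_i}{p_j}=\ell_{ij}^2-r_i^2-r_j^2 .
\end{equation}
We write $N_\Delta:=-\ip{x}{\cdot\,}/R$ for the linear function which equals
$1$ on the lift.

By Eq.~\eqref{eq:gram}, adjacent faces have lifts which share their common edge
$e=[p_i,p_j]$ and lie on opposite sides of the linear span of $e$. Let $n$ be a
unit normal of this span. By Eq.~\eqref{eq:chord}, $\ip{y}{y}$ has a negative
minimum $-\rho^2$ on $e$, at an interior point $m$. Note that
$\ip{m}{p_i}=\ip{m}{p_j}=-\rho^2$. The normals $x\in\HH$ of the planes through
$e$ form the geodesic
\begin{equation}\label{eq:pencil}
  x(t)=\cosh t\,\frac{m}{\rho}+\sinh t\;n,
  \qquad\text{with}\qquad
  R=\rho\cosh t,\qquad c-m=\rho\sinh t\;\dot x(t).
\end{equation}
The unit vector $\dot x(t)$ is parallel to the plane, orthogonal to $e$, and
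points to the side of $n$. These formulas use only (D1) and (D2).

\begin{lemma}[Delaunay condition for lifts]\label{lem:hinge}
Let lifts $\Delta$ and $\Delta'$ with the common edge $e$ have the normals
$x(t)$ and $x(t')$. Suppose $\Delta$ lies on the side of $n$ and $\Delta'$ on
the other side. Then
\[
  d+d'>0\quad\Longleftrightarrow\quad t>t'\quad\Longleftrightarrow\quad
  N_{\Delta'}>N_\Delta\ \text{ on }\{\ip{n}{\cdot\,}>0\}.
\]
\end{lemma}

\begin{proof}
Eq.~\eqref{eq:pencil} gives $d=\rho\sinh t$, $d'=-\rho\sinh t'$, and
$N_{\Delta'}-N_\Delta=(\tanh t-\tanh t')\ip{n}{\cdot\,}/\rho$.
\end{proof}

Radial projection to $\HH$ turns each face-disk into a Klein model. This gives
a hyperbolic metric on $\{q<0\}$, which is isotopic to $\Sg\setminus V$. The
resulting hyperbolic surface $\Sigma_g$ is the \emph{fundamental discrete
conformal invariant}. Two hyperideally decorated PE-metrics are \emph{discrete
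conformally equivalent} if their invariants agree up to isotopy.

Lifting face after face, we develop the universal cover of $\Sigma_g$ into
$\RR^{2,1}$. The faces around a vertex of the lifted tessellation share one
vector $p$, which is fixed by the holonomy about this vertex. If $p$ is
lightlike, their edges at $p$ project to geodesics with a common ideal point.
Otherwise they project to geodesics orthogonal to the line $p^\perp$. Since the
faces lie side by side, they cover the region
\begin{equation}\label{eq:end}
  \{x\in\HH:\ -\ip{x}{p}\leq\varepsilon\}
\end{equation}
once, for small $\varepsilon>0$. Its quotient by the holonomy is a complete
cusp or flare. The rest of $\Sigma_g$ is relatively compact. So $\Sigma_g$ is
complete, $\Sigma_g=\HH/\Gamma$, and the developed faces project to a
$\Gamma$-invariant tessellation of $\HH$.

\section{Voronoi decompositions and cone-angles}

\subsection{Heights}

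From now on $\Sigma_g=\HH/\Gamma$ is fixed. Its \emph{convex core} $C$ is
obtained by cutting off the flares along their closed geodesics. By the
Gau{\ss}--Bonnet formula,
\begin{equation}\label{eq:areaC}
  \area(C)\;=\;2\pi\,(2g-2+|V|).
\end{equation}
Let $\tilde C\subset\HH$ be the preimage of $C$. A \emph{site} is a boundary
line of $\tilde C$ or a parabolic fixed point of $\Gamma$. The orbits of sites
correspond to the vertices $i\in V$, and the stabilizer $\Gamma_a$ of a site
$a$ is infinite cyclic.

If $a$ is a line, let $v_a$ be its unit normal with $-\ip{x}{v_a}\geq0$ on
$\tilde C$. At each cusp fix an \emph{auxiliary horocycle}. If $a$ is a
parabolic point, let $v_a$ be the lightlike vector for which
$\{-\ip{x}{v_a}=1/2\}$ is the lift of this horocycle at $a$. For $h\in\RR^V$
and a site $a$ over $i$ put
\begin{equation}\label{eq:heights}
  p_a:=\ee^{-h_i}v_a,\qquad r_a:=\sqrt{\ip{p_a}{p_a}},\qquad
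  f_a(x):=-\ip{x}{p_a}.
\end{equation}

By Sec.~\ref{sec:lifts}, the developed vertices of any decorated metric with
invariant $\Sigma_g$ are the vectors $p_a$ for a unique $h$. We call $h$ the
\emph{heights} of the metric. Passing from $h$ to $h-u$ multiplies $p_a$ by
$\ee^{u_i}$. By Eq.~\eqref{eq:gram}, this multiplies $r_i$ by $\ee^{u_i}$ and,
on common edges, $\ell_{ij}^2-r_i^2-r_j^2$ by $\ee^{u_i+u_j}$. So the $u_i$ are
the \emph{logarithmic scale factors} of \cite{BL}.

Now let $h\in\RR^V$ be arbitrary. The ends of $\Sigma_g$ have disjoint
horocyclic or hypercyclic neighborhoods with relatively compact complement
(see, e.g., \cite[Chpt.~10]{Bea}). We use this in the following form.
\begin{enumerate}[label=(E\arabic*)]
\item Distinct sites have disjoint closures in $\HH\cup\partial\HH$. Hence
$-\ip{p_a}{p_b}>r_ar_b$ for $a\neq b$.
\item The horodisks and collars $U_a(\mu):=\{0\leq f_a\leq\mu\}$ form a locally
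finite family for every $\mu>0$. For small $\varepsilon$ the $U_a(\varepsilon)$
are disjoint subsets of $\tilde C$, and the rest of $\tilde C$ is relatively
compact modulo $\Gamma$.
\end{enumerate}

\subsection{Voronoi cells and their dual polygons}

By (E2), $f:=\min_af_a$ is a $\Gamma$-invariant function on $\tilde C$ which is
locally a minimum of finitely many $f_a$. It is positive in the interior of
$\tilde C$. It equals $f_a$ on $U_a(\varepsilon)$, so it is bounded. The
\emph{Voronoi cell} of $a$ is
\[
  W_a\;:=\;\{x\in\tilde C:\ f_a(x)=f(x)\}.
\]
Two cells meet only along the geodesic $\{f_a=f_b\}$. The points which lie in
more than one cell form the \emph{Voronoi graph}. Its \emph{nodes} are the
points which lie in at least three cells.

\begin{lemma}[Voronoi cells]\label{lem:cells}
The quotient $W_a/\Gamma_a$ is an annulus between a cusp or boundary geodesic
of $C$ and a closed broken geodesic with finitely many corners. Its area is the
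sum of the exterior angles at these corners. The Voronoi graph is connected and
its edges are compact.
\end{lemma}

\begin{proof}
The cell $W_a$ is a locally finite intersection of half-planes, and
$U_a(\varepsilon)\subset W_a\subset U_a(\sup f)$. By convexity, each geodesic
ray which starts at the point $a$, or orthogonally at the line $a$, leaves
$W_a$ exactly once. These rays form a circle modulo $\Gamma_a$. This gives the
first claim. The second is the Gau{\ss}--Bonnet formula for an annulus, to
which a cusp or a closed geodesic contributes nothing. The area is positive, so
there is a corner and all edges are compact. Finally, $\tilde C$ retracts onto
the graph along the rays.
\end{proof}

\begin{lemma}[dual polygons]\label{lem:dual}
For a node $x$, the $p_a$ with $x\in W_a$ are the vertices of a convex polygon
$\Delta_x$ in the plane $\{y:-\ip{x}{y}=f(x)\}$. The Voronoi edges at $x$ start
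in the directions of the outer normals of $\Delta_x$. The interior angle of
$\Delta_x$ at $p_a$ is the exterior angle of $W_a$ at $x$.
\end{lemma}

\begin{proof}
The $p_a$ with $x\in W_a$ lie in this plane by definition. Let $\Delta_x$ be
their convex hull. For these $a$ and a unit vector $\xi\perp x$,
\[
  f_a(\cosh t\;x+\sinh t\;\xi)\;=\;f(x)\cosh t-\ip{\xi}{p_a}\sinh t .
\]
So $\xi$ points into $W_a$ if and only if $p_a$ maximizes $\ip{\xi}{\cdot\,}$
on $\Delta_x$. That is, the tangent cone of $W_a$ at $x$ is the outer normal
cone of $\Delta_x$ at $p_a$. This cone has interior points because $W_a$ is
convex and has interior points. Hence $p_a$ is a vertex, and the other claims
follow.
\end{proof}

\subsection{The discrete conformal class}

\begin{proposition}[parametrization by heights]\label{prop:param}
For each $h\in\RR^V$ there is exactly one hyperideally decorated PE-metric with
invariant $\Sigma_g$ and heights $h$. The developed faces of its weighted
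Delaunay tessellation are the polygons $\Delta_x$. Adding a constant to $h$
scales the decorated metric.
\end{proposition}

\begin{proof}
\emph{Existence.} A Voronoi edge between $W_a$ and $W_b$ is a segment
$x([t',t])$, $t'<t$, of the geodesic \eqref{eq:pencil} for $e=[p_a,p_b]$. By
Lem.~\ref{lem:dual}, $e$ is an edge of $\Delta_{x(t)}$ with outer normal
$-\dot x(t)$ and an edge of $\Delta_{x(t')}$ with outer normal $\dot x(t')$. So
the first polygon lies on the side of $n$ and the second on the other side.

Glue the polygons $\Delta_x$ along these edges and divide by $\Gamma$. By
Lem.~\ref{lem:cells}, finitely many polygons remain, and the corners at $p_a$
close up to a single cycle. We obtain a closed PE-surface with one vertex for
each $i\in V$, decorated with the radii $r_a$. Condition (D1) holds by
Eq.~\eqref{eq:power}, (D2) by (E1) and Eq.~\eqref{eq:gram}, and (D3) by
Lem.~\ref{lem:hinge}. So by Lem.~\ref{lem:local} the decoration is hyperideal
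and the polygons form its weighted Delaunay tessellation.

Its invariant is $X/\Gamma$, where $X$ is glued from the timelike parts of the
$\Delta_x$. The surface $X$ is complete by Sec.~\ref{sec:lifts}, and it is
connected because the Voronoi graph is. Hence the radial projection $X\to\HH$,
a local isometry, is an isometry. It is equivariant, so $X/\Gamma=\Sigma_g$
with matching ends. This also identifies the new surface with $(\Sg,V)$.

\emph{Uniqueness.} Develop any decorated metric with invariant $\Sigma_g$ and
heights $h$. Let $\Delta$ be a developed face and $b$ a site such that $p_b$ is
not a vertex of $\Delta$. Join a timelike interior point of $\Delta$ to $p_b$
by a straight segment. Its timelike part projects to a geodesic ray which ends
in the point $b$ or crosses the line $b$ orthogonally. The ray enters the
region \eqref{eq:end} for $p=p_b$. So it passes through faces
$\Delta=\Delta_0,\Delta_1,\dots,\Delta_M$, where $\Delta_M$ has the vertex
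$p_b$ and $M\geq1$. The segment crosses the span of the edge between
$\Delta_{k}$ and $\Delta_{k+1}$ before it reaches $p_b$. Thus $p_b$ lies
strictly on the side of $\Delta_{k+1}$, and Lem.~\ref{lem:hinge} gives
\[
  N_{\Delta}(p_b)>N_{\Delta_1}(p_b)>\dots>N_{\Delta_M}(p_b)=1 .
\]
Write $N_\Delta=-\ip{x}{\cdot\,}/R$. We have shown that $f_b(x)\geq R>0$ for
all sites $b$, with equality exactly at the vertices of $\Delta$. So $x$ lies
in $\tilde C$, it is a node, and $\Delta=\Delta_x$. The developed faces and the
polygons $\Delta_x$ both project to tessellations of $\HH$. Hence the two
families coincide, and so do the decorated metrics.

Adding a constant to $h$ multiplies all $p_a$ by a common factor. This keeps
the Voronoi cells and scales the $\Delta_x$.
\end{proof}

Denote by $\theta_i(h)$ the cone-angles of the metric with heights $h$. Let
$W_i(h)\subset C$ be the common image of the cells $W_a$ with $a$ over $i$.

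\begin{proposition}[cone-angles are areas]\label{prop:area}
For all $h\in\RR^V$ and $i\in V$,
\[
  \theta_i(h)\;=\;\area W_i(h).
\]
\end{proposition}

\begin{proof}
By Prop.~\ref{prop:param} and Lem.~\ref{lem:dual}, $\theta_i(h)$ is the sum of
the exterior angles of $W_a/\Gamma_a$. By Lem.~\ref{lem:cells}, this is its
area.
\end{proof}

\begin{remark}
The cell $W_a$ is the part in $\tilde C$ of the Gau{\ss} image of the vertex
$p_a$. So Prop.~\ref{prop:area} is a Lorentzian form of the classical relation
between the angles at a vertex of a convex polyhedron and the area of its
spherical image.
\end{remark}

\section{The variational principle and hyperbolic polyhedra}

\subsection{Convex polyhedral cusps}\label{sec:cusps}

We recall the functional of \cite{BL}. Consider the metric with heights $h$.
Regard the plane of a lifted face $\Delta$ as the ideal boundary of the upper
half-space $\{(y,z):z>0\}$. The \emph{truncated horoprism} of $\Delta$ is the
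part over $\Delta$ of the region
\begin{equation}\label{eq:region}
  z^2\geq-q_\Delta(y),\qquad
  z^2\geq r_a^2-|y-p_a|^2\quad\text{for all vertices $p_a$ of $\Delta$}.
\end{equation}
Its \emph{floor} $z^2=-q_\Delta(y)$ is mapped isometrically into $\HH$ by
$(y,z)\mapsto y/z$. Gluing the horoprisms along their vertical faces gives the
(truncated) \emph{convex polyhedral cusp} $P_h$.

Edge-lengths in $P_h$ are signed and measured up to horospheres at the ideal
vertices. At $\infty$ one takes $\{z=1\}$. At a vertex with $r_a=0$ one takes
the horosphere through the auxiliary horocycle. Then the vertical edge over $i$
has length $h_i$, so our heights are those of \cite{BL}. For $r_a>0$ this holds
because $r_a=\ee^{-h_i}$. For $r_a=0$ we use the identity
\begin{equation}\label{eq:radical}
  |y-p_a|^2-r_a^2-q_\Delta(y)\;=\;-2\ip{y}{p_a}.
\end{equation}
It shows that the horosphere $|y-p_a|^2+z^2=\ee^{-h_i}z$, of diameter
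$\ee^{-h_i}$, meets the floor in the auxiliary horocycle $-\ip{y/z}{v_a}=1/2$.

For an edge $e$ of the weighted Delaunay tessellation let $\lambda_e$ be the
length of the floor edge over $e$ and $\alpha_e$ the interior dihedral angle of
$P_h$ at it. The \emph{discrete Hilbert--Einstein functional} is
\begin{equation}\label{eq:HE}
  \HE_{\Sigma_g,\Theta}(h)\;:=\;-2\vol(P_h)+\sum_{i\in V}(\Theta_i-\theta_i)h_i
  +\sum_e(\pi-\alpha_e)\lambda_e .
\end{equation}
In \cite{BL} the faces are triangulated first. This makes no difference, since
$\alpha_e=\pi$ on the diagonals.

\subsection{The variational principle}\label{sec:variational}

On the interior of $C$ define
\[
  \varphi_i(x)\;:=\;\log\min_{a\text{ over }i}\big(-\ip{x}{v_a}\big),
  \qquad\text{so that}\qquad
  \log f=\min_{i\in V}\,(\varphi_i-h_i).
\]
The last minimum is attained by $i$ exactly on $W_i(h)$. For a flare,
$\varphi_i$ is $\log\sinh$ of the distance to its closed geodesic. For a cusp,
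it is the signed distance to a small horocycle plus a constant. So $\varphi_i$
is continuous, tends to $-\infty$ at the cusp or boundary geodesic $i$, and is
bounded below near the others. It is integrable: its singularity along a
geodesic is logarithmic, and it grows at most linearly in the cusps, whose
width decays exponentially. Thus Eq.~\eqref{eq:K} defines a function
$\KK_\Theta$ on $\RR^V$.

\begin{proposition}[properties of $\KK_\Theta$]\label{prop:K}
Let $\Theta\in\RR^V_{>0}$.
\begin{enumerate}[label=(\roman*)]
\item $\KK_\Theta$ is concave and continuously differentiable, with
$\partial\KK_\Theta/\partial h_i=\Theta_i-\theta_i(h)$.
\item If $\Theta$ satisfies Eq.~\eqref{eq:GB}, then $\KK_\Theta$ attains its
maximum.
\item If $\theta(h)=\theta(h')$, then $h'-h$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The integrand in Eq.~\eqref{eq:K} is concave and $1$-Lipschitz in $h$.
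Outside the Voronoi graph of $h$, a null set, its derivative by $h_i$ is $-1$
on $W_i(h)$ and $0$ elsewhere, and it is locally constant in $h$. The claim
follows from dominated convergence and Prop.~\ref{prop:area}.

(ii) By Eq.~\eqref{eq:areaC}, $\KK_\Theta$ does not change if a constant is
added to $h$. So we may restrict it to the closed set $\{\max_ih_i=0\}$. If $h$
lies in this set and $h_k=0$, then
\[
  \KK_\Theta(h)\;\leq\;\int_C\varphi_k\,\dd A-\sum_{i\in V}\Theta_i\,|h_i| .
\]
Hence $\KK_\Theta(h)\to-\infty$ as $\|h\|\to\infty$ in this set.

(iii) Let $I\subset V$ be the set on which $h'-h$ is maximal and suppose that
$I\neq V$. Put
\[
  G_h\;:=\;\min_{i\in I}\,(\varphi_i-h_i)-\min_{j\notin I}\,(\varphi_j-h_j).
\]
Then $G_{h'}\leq G_h-\delta$ for some $\delta>0$. The function $G_h$ is
continuous on the connected interior of $C$. It tends to $-\infty$ at the ends
in $I$ and to $+\infty$ at the others. So the open set $\{0<G_h<\delta\}$ is
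not empty. By Prop.~\ref{prop:area},
\[
  \sum_{i\in I}\theta_i(h')\;=\;\area\{G_{h'}\leq0\}
  \;\geq\;\area\{G_h\leq\delta\}
  \;>\;\area\{G_h\leq0\}\;=\;\sum_{i\in I}\theta_i(h),
\]
a contradiction.
\end{proof}

\begin{proposition}[integral formula]\label{prop:formula}
For all $h,\Theta\in\RR^V$,
\[
  \HE_{\Sigma_g,\Theta}(h)\;=\;\KK_\Theta(h)+2\pi\,(2g-2+|V|).
\]
\end{proposition}

This is needed only for the third part of the theorem. We prove it in
Sec.~\ref{sec:formula}.

\begin{proof}[Proof of Thm.~\ref{thm:main} (existence \& uniqueness)]
By Prop.~\ref{prop:param}, the discrete conformal class consists of the metrics
with heights $h\in\RR^V$. Their cone-angles sum to $\area(C)$ by
Prop.~\ref{prop:area}, so Eq.~\eqref{eq:GB} is necessary. If it holds, then
$\KK_\Theta$ has a maximum point $h$, and $\theta(h)=\Theta$ by
Prop.~\ref{prop:K}~(i),~(ii). By Prop.~\ref{prop:K}~(iii), the heights of two
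solutions differ by a constant. So the solutions differ by a scaling.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main} (variational principle)]
By Prop.~\ref{prop:formula} and Prop.~\ref{prop:K}~(i), $\HE_{\Sigma_g,\Theta}$
is concave with gradient $\Theta-\theta(h)$. So its maximum points are exactly
the $h$ with $\theta(h)=\Theta$. The logarithmic scale factors leading from
$h^0$ to $h$ are $u=h^0-h$.
\end{proof}

\begin{remark}
Suppose that moving a unit of area from $x\in C$ to the end $i$ costs
$\varphi_i(x)$. Every partition of $C$ into sets of areas $\Theta_i$ then costs
at least $\KK_\Theta(h)$, for each $h$. At a maximum point $h$, equality holds
for the partition into the $W_i(h)$. So the Voronoi decomposition of the
solution is an optimal transport of the hyperbolic area to the ends.
\end{remark}

\subsection{The integral formula for the discrete Hilbert--Einstein functional}
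\label{sec:formula}

We use \emph{Schl\"afli's differential formula} in the following form
\cite{Mil}. Consider a smooth family of convex hyperbolic polyhedra of finite
volume and fixed combinatorial type, whose ideal vertices stay ideal. Then
$-2\,\dd\vol=\sum\lambda\,\dd\alpha$. The sum runs over the edges, $\alpha$ is
the interior dihedral angle, and $\lambda$ is the signed length, measured up to
arbitrary horospheres at the ideal vertices.

Fix $h$. We split both functionals into contributions of \emph{flags}. A flag
consists of a developed face $\Delta$, an edge $e$ of $\Delta$, and an endpoint
$p_a$ of $e$. Sums over flags are taken modulo $\Gamma$. With the notation of
Sec.~\ref{sec:lifts}, a flag determines the right triangle
$T=\conv\{p_a,m,c\}$. Its legs are $s:=|m-p_a|$ and $|d|$. Its signed angle at
$p_a$ is $\psi:=\arctan(d/s)$. Keeping $p_a$ and $e$ fixed, we regard
$R=\sqrt{\rho^2+d^2}$ as an even function of $\psi$ and put
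\[
  J\;:=\;\int_0^\psi\log R(\psi')\,\dd\psi' .
\]

\begin{lemma}[the integral]\label{lem:integral}
We have $\sum J=\int_C(1+\log f)\,\dd A$.
\end{lemma}

\begin{proof}
As the restriction of a linear function to $\HH$, $f_a$ satisfies
\[
  \nabla f_a(x)=f_a(x)\,x-p_a,\qquad |\nabla f_a|^2=f_a^2+r_a^2,\qquad
  \operatorname{div}\nabla f_a=2f_a .
\]
Therefore $Y:=\nabla f_a/|\nabla f_a|^2$ is free of divergence, and
$(f_a\log f_a)\,Y$ has divergence $1+\log f_a$. We apply the divergence theorem
to this field on $(W_a\cap\{f_a\geq\varepsilon\})/\Gamma_a$. The flux of $Y$
through $\{f_a=\varepsilon\}$ does not depend on $\varepsilon$. So this curve
contributes $O(\varepsilon\log\varepsilon)$, which vanishes as
$\varepsilon\to0$.

Consider a Voronoi edge $x([t',t])$ between $W_a$ and $W_b$, parametrized as in
Eq.~\eqref{eq:pencil}. Along it $f_a=R$ and $\nabla f_a=c-p_a$, and the outer
unit normal of $W_a$ is $(m-p_a)/s$. With $d=\rho\sinh t$ we have $\dot d=R$.
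So the element of flux is
\[
  R\log R\;\frac{s}{s^2+d^2}\,\dd t\;=\;\log R\;\dd\psi .
\]
Its integral from $0$ to $t$ is the term $J$ of the flag
$(\Delta_{x(t)},e,p_a)$. Its integral from $t'$ to $0$ is the term $J$ of
$(\Delta_{x(t')},e,p_a)$. Summing over all sides of all cells counts each flag
once.
\end{proof}

\begin{lemma}[the volume]\label{lem:volume}
We have $\sum J=-2\vol(P_h)-\sum_i\theta_ih_i+\sum_e(\pi-\alpha_e)\lambda_e$.
\end{lemma}

\begin{proof}
Consider a flag with $a$ over $i$. Let $O$ be the part over $T$ of the region
\eqref{eq:region} of $\Delta$, and let $\nu:=\operatorname{sgn}(d)\vol(O)$. For
every vertex $p_b$ of $\Delta$ we have $\ip{c}{p_b}=-R^2<0$. Also
$\ip{m}{p_b}<0$: it equals $-\rho^2$ if $p_b\in e$, and otherwise (E1) applies.
Moreover, $\ip{p_a}{p_b}<0$ for $b\neq a$. So by Eq.~\eqref{eq:radical} only
the hemisphere about $p_a$ can rise above the floor over $T$, and it does not
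do so over $[m,c]$. Hence $O$ is a tetrahedron with one vertex at $\infty$ and
one ideal or truncated vertex at $p_a$.

Keep $p_a$, $e$, and the horospheres fixed and let $d>0$ vary. All dihedral
angles of $O$ are right angles, except for the following three.
\[
\begin{array}{l|c|c}
 \text{edge} & \text{length} & \text{dihedral angle}\\ \hline
 \text{vertical, over }p_a & h_i & \psi\\
 \text{vertical, over }c & -\log R & \pi/2-\psi\\
 \text{in the floor, over }[p_a,m] & \lambda &
   \alpha:=\pi/2-\arctan(d/\rho)
\end{array}
\]
The third edge lies on the fixed semicircle of radius $\rho$ about $m$, so
$\lambda$ does not depend on $d$. Schl\"afli's formula reads
$-2\,\dd\nu=(h_i+\log R)\,\dd\psi+\lambda\,\dd\alpha$. We integrate from $d=0$,
where $\nu=\psi=0$ and $\alpha=\pi/2$, and obtain
\begin{equation}\label{eq:flag}
  J\;=\;-2\nu-h_i\psi+(\pi/2-\alpha)\lambda .
\end{equation}
Both sides are odd in $d$, so this holds for all $d\in\RR$.

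Now sum Eq.~\eqref{eq:flag} over all flags. Counted with the sign of $d$, the
triangles $T$ of a face add up to this face. So the $\nu$ add up to
$\vol(P_h)$, and the $\psi$ at a vertex $i$ add up to $\theta_i$. An edge $e$
belongs to four flags. The lengths $\lambda$ at its two endpoints add up to
$\lambda_e$, and the angles $\alpha$ in its two faces add up to $\alpha_e$. So
these flags contribute $(\pi-\alpha_e)\lambda_e$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:formula}]
By Eq.~\eqref{eq:HE} and the two lemmas,
\[
  \HE_{\Sigma_g,\Theta}(h)\;=\;\sum J+\sum_{i\in V}\Theta_ih_i
  \;=\;\int_C(1+\log f)\,\dd A+\sum_{i\in V}\Theta_ih_i
  \;=\;\area(C)+\KK_\Theta(h).
\]
The claim follows from Eq.~\eqref{eq:areaC}.
\end{proof}

\end{document}
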